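# Necessary and sufficient conditions for the central limit theorem under random truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_n$ be the Lynden-Bell estimator of a distribution function $F$, based on data which are truncated from the left by a variable with distribution function $G$. We show that $\int\varphi\,dF_n$ obeys the central limit theorem at the rate $n^{1/2}$ if and only if $\int(\varphi-\int\varphi\,dF)^2G^{-1}\,dF<\infty$. Neither continuity nor Woodroofe's condition $\int dF/G<\infty$ is assumed. We also characterize the classes of functions over which the theorem holds uniformly. When the integral diverges, $\int\varphi\,dF_n$ has the same limit behavior, under every normalization, as the weighted mean one would use if $G$ were known. This determines the domain of attraction of the normal law and shows that all limit laws are stable.

## 1. Introduction and main results

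Let $X$ and $Y$ be independent with unknown distribution functions $F$ and $G$, and suppose that the pair is recorded only if $Y\le X$. We assume $\alpha=\mathbb P(Y\le X)>0$. The data $(X_i,Y_i)$, $1\le i\le n$, are independent draws from the law of $(X,Y)$ given $Y\le X$. The distribution of $X_1$ and the probability that $Y_1\le z\le X_1$ are, respectively,

$$F^*(dx)=\alpha^{-1}G(x)F(dx)\qquad\text{and}\qquad C(z)=\alpha^{-1}G(z)[1-F(z-)].\tag{1.1}$$

Our only standing assumption is

$$G>0\qquad F\text{-almost everywhere.}\tag{1.2}$$

It merely fixes the target of estimation, since conditioning $F$ on $\{G>0\}$ does not change the law of the data.

Write $F_n^*$ for the empirical distribution of the $X_i$ and $C_n(z)=n^{-1}\sum_i1_{\{Y_i\le z\le X_i\}}$. The estimator of Lynden-Bell (1971) is the probability distribution given by

$$1-F_n(x)=\prod_{z\le x}\Big[1-\frac{F_n^*\{z\}}{C_n(z)}\Big],\tag{1.3}$$

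where $z$ runs through the distinct values of the $X_i$.

Woodroofe (1985) proved weak convergence of $n^{1/2}(F_n-F)$ for continuous $F$ and $G$ with $\int dF/G<\infty$, and showed that it may fail when this integral diverges. See also Wang, Jewell and Tsai (1986), Keiding and Gill (1990) and Stute (1993). For general $\varphi$, the best result known to us is that of Stute and Wang (2008). They obtained an i.i.d. representation of $\int\varphi\,dF_n$, and hence the central limit theorem (CLT), under

$$\int\frac{\varphi^2}{G}\,dF<\infty\qquad\text{and}\qquad\int\frac{dF}{G}<\infty.\tag{A}$$

Uniformity in $\varphi$ was studied by Sánchez Sellero *et al.* (2005) for VC classes. Fakoor and Zamini (2016) considered classes with a finite bracketing integral, for continuous $F$ and $G$ bounded away from zero on the support of $F$. All these conditions are sufficient ones. Our aim is to find the exact conditions, and to describe what happens when they fail.

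For $\varphi\in L^1(F)$, put $\theta_\varphi=\int\varphi\,dF$ and

$$h(z)=\varphi(z)-\frac1{1-F(z)}\int_{(z,\infty)}\varphi\,dF,$$

with $h(z)=0$ if $F(z)=1$. With $\Lambda(dz)=F(dz)/[1-F(z-)]$, define

$$\xi_\varphi(x,y)=\alpha\Big[\frac{h(x)}{G(x)}-\int_{[y,x]}\frac hG\,d\Lambda\Big],\qquad \zeta_\varphi(x)=\alpha\,\frac{\varphi(x)-\theta_\varphi}{G(x)}.$$

For continuous $F$, $\xi_\varphi$ is the influence function of Stute and Wang (2008), whose $\psi$ equals $(1-F)h$. The condition which replaces (A) is

$$\varphi\in L^1(F)\qquad\text{and}\qquad\int\frac{(\varphi-\theta_\varphi)^2}{G}\,dF<\infty.\tag{B}$$

**Theorem 1.1.** *For every Borel function $\varphi:\mathbb R\to\mathbb R$, the following are equivalent.*

(a) *For some constants $c_n$, the sequence $n^{1/2}(\int\varphi\,dF_n-c_n)$ is bounded in probability along some subsequence.*

(b) *Condition* (B) *holds.*

(c) *$\varphi\in L^1(F)$, the variable $\xi_\varphi(X_1,Y_1)$ has mean zero and a finite variance $\sigma^2$, and*

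$$\int\varphi\,d(F_n-F)=\frac1n\sum_{i=1}^n\xi_\varphi(X_i,Y_i)+o_{\mathbb P}(n^{-1/2}).\tag{1.4}$$

*In this case, $n^{1/2}\int\varphi\,d(F_n-F)\to\mathcal N(0,\sigma^2)$ in distribution, and $\sigma^2>0$ unless $\varphi$ is $F$-a.e. constant.*

***Remark 1.1.*** If $\int dF/G<\infty$, then (B) is equivalent to (A), and the new assertion is necessity. If $\int dF/G=\infty$, as happens whenever $F=G$ is continuous, no function satisfies (A). Theorem 1.1 then identifies the integrals for which $F_n$ still attains the rate $n^{1/2}$.

Our main tool is a comparison of $F_n$ with the random measure

$$Q_n=\frac{\alpha}{n}\sum_{i=1}^n\frac{\delta_{X_i}}{G(X_i)}.$$

Integrals with respect to $Q_n$ are ordinary sample means, and $Q_n(\mathbb R)\to1$ almost surely. After normalization, $Q_n$ is the usual estimator for biased sampling with a known weight function; see Vardi (1985).

For a class $\Phi$ of real Borel functions, write $\|\nu\|_\Phi=\sup_{\varphi\in\Phi}|\int\varphi\,d\nu|$. To avoid questions of measurability, we only consider countable classes.

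**Theorem 1.2.** *For every sequence of countable classes $\Phi_n$,*

$$\|F_n\|_{\Phi_n}=o_{\mathbb P}(1)\quad\text{if and only if}\quad\|Q_n\|_{\Phi_n}=o_{\mathbb P}(1).$$

*The same equivalence holds with $O_{\mathbb P}(1)$ in place of $o_{\mathbb P}(1)$.*

There is no moment, envelope or entropy assumption here. Centering and scaling constants can be absorbed into $\Phi_n$. A first consequence is the exact form of the uniform CLT.

**Theorem 1.3.** *Let $\Phi\subset L^1(F)$ be countable, with $\sup_{\varphi\in\Phi}|\varphi(x)-\theta_\varphi|<\infty$ for each $x$. The process $\varphi\mapsto n^{1/2}\int\varphi\,d(F_n-F)$ converges weakly to a tight limit in $\ell^\infty(\Phi)$ if and only if $\{\zeta_\varphi:\varphi\in\Phi\}$ is an $F^*$-Donsker class. In this case,* (1.4) *holds uniformly in $\varphi\in\Phi$.*

For instance, if $\int dF/G<\infty$, then a finite bracketing integral in $L^2(dF/G)$ suffices, by the theorem of Ossiander (1987). For indicators, we find that Woodroofe's condition is necessary, even at a single point.

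**Corollary 1.1.** *If $\int dF/G<\infty$, then $n^{1/2}(F_n-F)$ converges weakly in $\ell^\infty(\mathbb R)$. If $\int dF/G=\infty$ and $0<F(x)<1$, then no subsequence of $n^{1/2}(F_n(x)-c_n)$ is bounded in probability, whatever the constants $c_n$.*

The first half is essentially Corollary 1.2 of Stute and Wang (2008). We next consider all the functions which Theorem 1.1 excludes. For these, ignorance of $G$ costs nothing to first order.

**Theorem 1.4.** *Suppose that* (B) *fails, and let $a_n>0$ and $c_n$ be arbitrary constants. If one of the sequences*

$$a_n^{-1}\Big(\int\varphi\,dF_n-c_n\Big)\qquad\text{and}\qquad\frac{\alpha}{na_n}\sum_{i=1}^n\frac{\varphi(X_i)-c_n}{G(X_i)}\tag{1.5}$$

*is bounded in probability, then their difference tends to zero in probability.*

**Corollary 1.2.** *Let $\varphi$ not be $F$-a.e. constant. If $a_n^{-1}(\int\varphi\,dF_n-c_n)$ converges in distribution to a non-degenerate law, then that law is stable. A non-degenerate stable law $\mu$ of index $p\ne1$ is such a limit, for suitable $a_n>0$ and $c_n$, if and only if:*

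(i) *for $1<p\le2$, $\varphi\in L^1(F)$ and $\zeta_\varphi(X_1)$ is in the domain of attraction of $\mu$;*

(ii) *for $0<p<1$, $\varphi(X_1)/G(X_1)$ is in the domain of attraction of $\mu$.*

In particular, $\int\varphi\,dF_n$ is asymptotically normal under some normalization exactly when $\varphi\in L^1(F)$ and $s\mapsto\int_{\{|\zeta_\varphi|\le s\}}\zeta_\varphi^2\,dF^*$ varies slowly at infinity. For $p=1$, Theorem 1.4 still reduces the question to the classical one for the triangular array in (1.5), but we do not eliminate $c_n$ from the criterion.

The proofs, given in Section 3, borrow several ideas.

- Martingales in reversed time were used for truncated data by Keiding and Gill (1990). Akritas (2000) used martingale methods for Kaplan–Meier integrals.
- The Lynden-Bell weights are known to be inversely proportional to the product-limit estimator of $G$; see He and Yang (1998).
- Our dimension-free bound for the remainder comes from the forward–backward argument of Klein, Ma and Privault (2006).

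Finally, ties are removed by the following variant of Lemma 1.1 in Stute and Wang (2008), in which primes refer to a second truncation model.

**Lemma 1.1.** *There are continuous distribution functions $F',G'$ satisfying* (1.2), *a Borel map $q$, and a coupling of the two truncated samples with the following properties. Almost surely, $F$, $F_n$ and $Q_n$ are the images of $F'$, $F_n'$ and $Q_n'$ under $q$. For each $\varphi\in L^1(F)$, almost surely,*

$$\zeta_\varphi(X_i)=\zeta'_{\varphi\circ q}(X_i'),\qquad \xi_\varphi(X_i,Y_i)=\xi'_{\varphi\circ q}(X_i',Y_i').$$

## 2. Examples

Let $X$ and $Y$ both be standard exponential. This is the model simulated by Stute and Wang (2008), although it violates (A). Here $\alpha=1/2$ and $F^*=F^2$.

The function $\varphi(x)=x^2-2x$ has $\theta_\varphi=0=\varphi(0)$ and satisfies (B), so the usual CLT holds.

For $\varphi(x)=x$, the function used in those simulations, we have $\zeta_\varphi(x)=(x-1)/(2F(x))$ and

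$$\int_{\{|\zeta_\varphi|\le s\}}\zeta_\varphi^2\,dF^*=\tfrac12\ln s+O(1).$$

Theorem 1.4 and the classical CLT for slowly varying truncated variances give

$$\Big(\frac n{\ln n}\Big)^{1/2}\Big(\int x\,F_n(dx)-1\Big)\to\mathcal N(0,1/4)\quad\text{in distribution.}$$

Next, let $F(t)=t$ and $G(t)=t^\beta$ on $(0,1)$, and take $\varphi=1_{(-\infty,x]}$ with $0<x<1$. Then $\zeta_\varphi(X_1)$ is bounded below and, for large $s$,

$$\mathbb P(\zeta_\varphi(X_1)>s)=[\alpha(1-x)/s]^{1+1/\beta}.$$

Thus $F_n(x)$ is asymptotically normal at the rate $n^{1/2}$ if $\beta<1$, and at the rate $(n/\ln n)^{1/2}$ if $\beta=1$. If $\beta>1$, then $n^{1/(1+\beta)}(F_n(x)-x)$ has a totally skewed stable limit of index $1+1/\beta$. The loss of normality in models of this kind goes back to Woodroofe (1985).

## 3. Proofs

By Lemma 1.1, which is proved at the end, we may assume that $F$ and $G$ are continuous. There are then no ties, almost surely, and $I=\{C>0\}$ is an open interval with $F(I)=1$. Fix $t_0\in I$. We write $\|\cdot\|_*$ and $\langle\cdot,\cdot\rangle_*$ for the norm and inner product of $L^2(F^*)$.

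Let time run from $+\infty$ to $-\infty$. The history at time $t$ is generated by the events $\{X_i\ge s\}$ and $\{Y_i\ge s\}$ with $s\ge t$ and $i\le n$. Put

$$R(t)=\sum_{i=1}^n1_{\{Y_i\le t<X_i\}},\qquad\rho_n(t)=F_n^*(t)/F^*(t),$$

with $0/0=0$. Both processes are predictable in reversed time.

The reversed hazard of $X_i$ is $dF^*/F^*$. Given $X_i=x$, the variable $Y_i$ has distribution function $G/G(x)$ on $(-\infty,x]$, and hence reversed hazard $dG/G$ there. Therefore

$$dM^X=\sum_i\delta_{X_i}-n\rho_n\,dF^*,\qquad dM^Y=\sum_i\delta_{Y_i}-R\,\frac{dG}G$$

are compensated counting processes in reversed time. Also, $\rho_n$ is a reverse martingale with mean one on $\{F^*>0\}$, so that

$$\mathbb P(\sup\rho_n>L)\le1/L.\tag{3.1}$$

Set $R^{-1}=0$ when $R=0$. The variable $R(t)$ is binomial with parameters $n$ and $C(t)$. Moreover, $R^{-1}$ is bounded both by $2/(R+1)$ and by $1/(R+1)+3/[(R+1)(R+2)]$. Hence, on $I$,

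$$nC\,\mathbb ER^{-1}\le\min\{2,\;1+3/(nC)\}.\tag{3.2}$$

For $t\in I$, define the oriented integrals

$$z_n(t)=\int_t^{t_0}\frac{dM^Y}{nC},\qquad\gamma(t)=\Big|\int_t^{t_0}\frac{dG}{GC}\Big|.$$

The process $z_n$ is an average of $n$ independent copies of $z_1$. It will account for the whole first-order difference between $F_n$ and $Q_n$. Our first lemma shows that it always has a finite second moment in $L^2(F^*)$. This is the reason why Woodroofe's condition can be dispensed with.

**Lemma 3.1.** *We have $\mathbb E[z_n(t)\mid X_1,\dots,X_n]=0$ and*

$$n\,\mathbb E\|z_n\|_*^2=\int\gamma\,dF^*<\infty.$$

**Proof.** Given $X_i=x$, the random measures $\delta_{Y_i}(ds)$ and $1_{\{Y_i\le s<x\}}G(ds)/G(s)$ both have expectation $1_{\{s<x\}}G(ds)/G(x)$. This proves the first assertion.

The martingale isometry gives $n\mathbb Ez_n^2(t)=\gamma(t)$. For $t\le t_0$,

$$\gamma(t)\le\frac{\alpha}{[1-F(t_0)]\,G(t)},\tag{3.3}$$

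which is $F^*$-integrable by (1.1). On the right of $t_0$, Fubini's theorem and $1-F^*\le(1-F)/\alpha$ yield

$$\int_{t_0}^\infty\gamma\,dF^*=\int_{I\cap(t_0,\infty)}\frac{1-F^*}{GC}\,dG\le\int_{t_0}^\infty\frac{dG}{G^2}<\infty.\qquad\square$$

We now choose a point which lies to the left of all the $X_i$ with high probability, but at which the risk set is already large. By (1.2), $\varepsilon_n=F\{G\le n^{-1/2}\}\to0$. For $n\geq2$, choose $b_n$ with $nG(b_n)=\min(n^{1/2},\varepsilon_n^{-1/2})$. Since $F^*\le GF/\alpha$ and $F(b_n)\le\varepsilon_n$,

$$nG(b_n)\to\infty,\qquad nF^*(b_n)\to0.\tag{3.4}$$

We only consider $n$ so large that $b_n<t_0$. For $t\ge b_n$, define the predictable process

$$\ell_n(t)=-\sum_{j:\,Y_j>t,\ R(Y_j)\ge2}\ln\Big[1-\frac1{R(Y_j)}\Big]-\int_t^\infty1_{\{R>0\}}\frac{dG}G.$$

Put $r_n(t)=\exp[\ell_n(t)-\ell_n(t_0)]$ for $t\ge b_n$, and $r_n(t)=1$ otherwise.

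**Lemma 3.2.** *With probability tending to one,*

$$F_n(dx)=\frac{r_n(x)\,Q_n(dx)}{\int r_n\,dQ_n}.\tag{3.5}$$

*Furthermore,*

$$\sup_{t\ge b_n}|\ell_n(t)|=o_{\mathbb P}(1),\tag{3.6}$$

$$\|r_n-1-z_n\|_*=o_{\mathbb P}(n^{-1/2}).\tag{3.7}$$

**Proof.** Let

$$A_n(t)=\int_{(t,\infty)}R^{-1}\,dM^Y,\qquad B_n(t)=\sum_{Y_j>t}R(Y_j)^{-2}.$$

By (3.2),

$$\mathbb EA_n^2(b_n)=\mathbb EB_n(b_n)=\int_{b_n}^\infty\mathbb ER^{-1}\frac{dG}G\le\frac{2\gamma(b_n)}n+\int_{I\cap(t_0,\infty)}\min\Big(1,\frac2{nC}\Big)\frac{dG}G.$$

The right-hand side tends to zero by (3.3), (3.4) and dominated convergence. Doob's inequality then shows that $\sup_{t\ge b_n}|A_n(t)|$ and $B_n(b_n)$ are $o_{\mathbb P}(1)$. In view of (3.4), the event

$$\Omega_n=\{X_{1:n}>b_n,\ B_n(b_n)<1\}$$

has probability tending to one. Here $X_{1:n}<\dots<X_{n:n}$ are the order statistics.

On $\Omega_n$ we have $R(Y_j)\ge2$ for all $Y_j>b_n$. It follows that $R>0$ on $[b_n,X_{n:n})$, because a zero of $R$ in this interval would be followed by some $Y_j$ with $R(Y_j)=1$. Between two consecutive $X$'s, $R$ increases by unit steps at the $Y_j$. Thus (1.3) gives

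$$\frac{F_n\{X_{i+1:n}\}}{F_n\{X_{i:n}\}}=\frac{R(X_{i:n})}{R(X_{i+1:n}-)}=\prod_{X_{i:n}<Y_j<X_{i+1:n}}\Big[1-\frac1{R(Y_j)}\Big]=\frac{(r_n/G)(X_{i+1:n})}{(r_n/G)(X_{i:n})}.$$

Since $F_n$ has total mass one, this proves (3.5).

We have $0\le-\ln(1-x)-x\le x^2$ for $0\le x\le1/2$. On $\Omega_n$ and for $t\ge b_n$, this gives $|\ell_n(t)-A_n(t)|\le B_n(t)$, which proves (3.6). It also gives

$$|\ln r_n(t)-A_n(t)+A_n(t_0)|\le|B_n(t)-B_n(t_0)|.\tag{3.8}$$

By (3.2), the right-hand side of (3.8) has expectation at most $2\gamma(t)/n$. Hence

$$n\int_{b_n}^\infty[B_n-B_n(t_0)]^2\,dF^*\le B_n(b_n)\cdot n\int_{b_n}^\infty|B_n-B_n(t_0)|\,dF^*=o_{\mathbb P}(1).\tag{3.9}$$

Next, the isometry yields

$$n\,\mathbb E[A_n(t)-A_n(t_0)-z_n(t)]^2=\Big|\int_t^{t_0}e_n\frac{dG}{GC}\Big|,\tag{3.10}$$

where

$$e_n=nC\,\mathbb E\big[R\,(R^{-1}-(nC)^{-1})^2\big]=nC\,\mathbb ER^{-1}-2\,\mathbb P(R>0)+1.$$

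By (3.2), $0\le e_n\le3$ and $e_n\to0$ pointwise on $I$. So (3.10) tends to zero and is bounded by $3\gamma(t)$. Its $F^*$-integral therefore tends to zero. Also,

$$n\,\mathbb E\int_{-\infty}^{b_n}z_n^2\,dF^*=\int_{-\infty}^{b_n}\gamma\,dF^*\to0.$$

Together with (3.8) and (3.9), these facts show that $\|\ln r_n-z_n\|_*=o_{\mathbb P}(n^{-1/2})$. In particular, $\|\ln r_n\|_*=O_{\mathbb P}(n^{-1/2})$.

Finally, whenever $\sup|\ln r_n|\le1$,

$$\|r_n-1-\ln r_n\|_*\le\sup|\ln r_n|\,\|\ln r_n\|_*.$$

Now (3.7) follows from (3.6). □

The next lemma is a contraction principle for predictable multipliers. Its proof adapts the method of Klein, Ma and Privault (2006).

**Lemma 3.3.** *Let $g:\mathbb R\to\mathbb R^d$ be non-random and $F^*$-integrable, and let $L>0$. Let $v$ be a real process, predictable in reversed time, with $|v|\le1$ and $v=0$ on $\{\rho_n>L\}$. Then, for every norm on $\mathbb R^d$,*

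$$\mathbb E\Big\|\int vg\,dM^X\Big\|\le\mathbb E\Big\|\int g\,d(\Pi-\Pi')\Big\|,$$

*where $\Pi$ and $\Pi'$ are independent Poisson processes with mean measure $LnF^*$.*

**Proof.** By mollification, the norm is a uniform limit of convex, Lipschitz, continuously differentiable functions. It suffices to prove the inequality for such a function $\Psi$.

Take $\Pi,\Pi'$ independent of the data and put

$$Z_t=\int_{(t,\infty)}vg\,dM^X+\int_{(-\infty,t)}g\,d(\Pi-\Pi').$$

This process has bounded variation. Almost surely, the $X$-sample, $\Pi$ and $\Pi'$ have no points in common. The chain rule gives

$$\begin{aligned}\Psi(Z_{-\infty})-\Psi(Z_\infty)={}&\int[\Psi(Z+vg)-\Psi(Z)]\,n\,dF_n^*-\int\nabla\Psi(Z)\cdot vg\;n\rho_n\,dF^*\\&-\int[\Psi(Z+g)-\Psi(Z)]\,d\Pi-\int[\Psi(Z-g)-\Psi(Z)]\,d\Pi'.\end{aligned}$$

All terms are integrable because $\Psi$ is Lipschitz.

Given $\Pi$ and $\Pi'$, the process $Z$ is predictable in reversed time. Under the expectation we may therefore replace $n\,dF_n^*$ by $n\rho_n\,dF^*$. Since $Z_t$ is unaffected by a Poisson point at $t$, Mecke's formula allows us to replace $d\Pi$ and $d\Pi'$ by $Ln\,dF^*$. With $D(z,x)=\Psi(z+x)-\Psi(z)-\nabla\Psi(z)\cdot x$, we obtain

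$$\mathbb E\Psi(Z_{-\infty})-\mathbb E\Psi(Z_\infty)=n\,\mathbb E\int\big\{\rho_nD(Z,vg)-L[D(Z,g)+D(Z,-g)]\big\}\,dF^*.$$

The function $D(z,\cdot)$ is non-negative and convex, so $D(z,vg)\le D(z,g)+D(z,-g)$. Where $\rho_n>L$, we have $D(Z,vg)=0$. The integrand is thus non-positive. □

For a finite class $\Phi_n$, we use the notation

$$g_n=\Big(\frac{\alpha\varphi}{nG}\Big)_{\varphi\in\Phi_n},\qquad S_k=\sum_{i=1}^kg_n(X_i),\qquad S_n^*=\max_{k\le n}\|S_k\|,$$

where $\|\cdot\|$ is the maximum norm. Note that $\|S_n\|=\|Q_n\|_{\Phi_n}$. We first linearize $F_n$ under the condition

$$\mathbb E\|Q_n\|_{\Phi_n}^2\le K^2\quad\text{for some }K<\infty\text{ and all }n.\tag{3.11}$$

Since

$$\mathbb E\Big(\int\varphi\,dQ_n\Big)^2=\frac\alpha n\int\frac{\varphi^2}G\,dF+\Big(1-\frac1n\Big)\theta_\varphi^2,$$

Jensen's inequality and Cauchy–Schwarz show that (3.11) implies, for $\varphi\in\Phi_n$ and $f\in L^2(F^*)$,

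$$|\theta_\varphi|\le K,\qquad\alpha\int\frac{\varphi^2}G\,dF\le K^2n,\qquad\Big|\int\varphi f\,dF\Big|\le Kn^{1/2}\|f\|_*.\tag{3.12}$$

**Lemma 3.4.** *If the finite classes $\Phi_n$ satisfy* (3.11), *then*

$$\max_{\varphi\in\Phi_n}\Big|\int\varphi\,dF_n-\int\varphi\,dQ_n-\int\varphi z_n\,dF\Big|=o_{\mathbb P}(1).$$

*In particular, $\|F_n\|_{\Phi_n}=O_{\mathbb P}(1)$.*

**Proof.** By (3.11), (3.12) and Lemma 3.1, $\int\varphi\,dQ_n$ and $\int\varphi z_n\,dF$ are $O_{\mathbb P}(1)$ uniformly over $\Phi_n$. By (3.6), $\int r_n\,dQ_n\to1$ in probability. In view of (3.5), it remains to show that

$$\int\varphi(r_n-1)\,dQ_n-\int\varphi z_n\,dF=\int\frac{\alpha\varphi}{nG}(r_n-1)\,dM^X+\int\varphi\,[(r_n-1)\rho_n-z_n]\,dF\tag{3.13}$$

is $o_{\mathbb P}(1)$ uniformly over $\Phi_n$.

By (3.12), the last integral is bounded in absolute value by

$$Kn^{1/2}\big[\sup\rho_n\,\|r_n-1-z_n\|_*+\|(\rho_n-1)z_n\|_*\big].$$

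The first summand is negligible by (3.1) and (3.7). For the second, we have for each $\varepsilon>0$

$$n\|(\rho_n-1)z_n\|_*^2\le(1+\sup\rho_n)^2\,n\int_{\{F^*\le\varepsilon\}}z_n^2\,dF^*+\varepsilon^{-2}\sup|F_n^*-F^*|^2\,n\|z_n\|_*^2.$$

The last term is $o_{\mathbb P}(1)$. Moreover, $n\int_{\{F^*\le\varepsilon\}}z_n^2\,dF^*$ has expectation $\int_{\{F^*\le\varepsilon\}}\gamma\,dF^*$, which tends to zero with $\varepsilon$. This disposes of the last integral in (3.13).

We turn to the integral with respect to $M^X$. For $k\le n$, Jensen's inequality gives

$$\mathbb E\|S_k\|\le\mathbb E\|S_n-\mathbb ES_n\|+\|\mathbb ES_n\|\le3K.$$

Splitting into blocks, we get $\mathbb E\|S_k\|\le3K(1+k/n)$ for all $k$. The bound in Lemma 3.3 for $g=g_n$ is therefore at most $6K(1+L)$.

Now write

$$\int(r_n-1)g_n\,dM^X=e^{-\ell_n(t_0)}T_{n1}+(e^{-\ell_n(t_0)}-1)T_{n2},$$

where

$$T_{n1}=\int_{[b_n,\infty)}(e^{\ell_n}-1)g_n\,dM^X,\qquad T_{n2}=\int_{[b_n,\infty)}g_n\,dM^X.$$

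Lemma 3.3 with $v=1_{\{t\ge b_n,\,\rho_n\le L\}}$, together with (3.1), shows that $\|T_{n2}\|=O_{\mathbb P}(1)$. For $T_{n1}$, let $\delta>0$ and take

$$v=\delta^{-1}(e^{\ell_n}-1)\,1_{\{t\ge b_n,\ \rho_n\le L,\ |e^{\ell_n}-1|\le\delta\}}.$$

By (3.1), (3.6) and Markov's inequality, for every $\eta>0$,

$$\limsup_n\mathbb P(\|T_{n1}\|>\eta)\le\frac1L+\frac{6K(1+L)\delta}\eta.$$

Let $\delta\to0$ and then $L\to\infty$. Since $\ell_n(t_0)=o_{\mathbb P}(1)$, the lemma follows. □

To remove (3.11), we need two facts about sums of i.i.d. vectors in a normed space. Neither requires centering or symmetry. The first is Corollary 4 of Montgomery-Smith (1993): for a universal constant $c$,

$$\mathbb P(S_n^*>t)\le c\,\mathbb P(\|S_n\|>t/c).\tag{3.14}$$

The second is an elementary inequality of Hoffmann-Jørgensen type. If the summands have norm at most $L$, then

$$\mathbb P(S_n^*\le t)\ge1/4\quad\text{implies}\quad\mathbb E(S_n^*)^2\le28(t+L)^2.\tag{3.15}$$

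To see this, restart the sum when its norm first exceeds $(j-1)(t+L)$. The overshoot is at most $L$, so induction gives $\mathbb P(S_n^*>j(t+L))\le(3/4)^j$. Comparison with a geometric variable yields (3.15).

For a Borel set $E$, write $\Phi1_E=\{\varphi1_E:\varphi\in\Phi\}$.

**Lemma 3.5.** *Let $\Phi_n$ be finite classes with $\|Q_n\|_{\Phi_n}=O_{\mathbb P}(1)$, and let $0<\varepsilon<1/2$. There are Borel sets $E_n$ such that $F^*(E_n)^n\ge1-\varepsilon$, $F(E_n)\to1$, and the classes $\Phi_n1_{E_n}$ satisfy* (3.11).

**Proof.** By (3.14), there is a $t$ with $\mathbb P(S_n^*\le t)\ge1-\varepsilon$ for all $n$. Put $E_n=\{\|g_n\|\le2t\}$. On $\{S_n^*\le t\}$, all of $X_1,\dots,X_n$ lie in $E_n$. Thus $F^*(E_n)^n\ge1-\varepsilon$, and (3.15) applies to the summands $(g_n1_{E_n})(X_i)$. Finally, $F^*(E_n)\to1$, and $F$ is absolutely continuous with respect to $F^*$ by (1.2). □

**Proof of Theorem 1.2.** A sequence $T_n$ is $o_{\mathbb P}(1)$ if and only if $\lambda_nT_n=O_{\mathbb P}(1)$ for some $\lambda_n\to\infty$. It is $O_{\mathbb P}(1)$ if and only if $T_n/\lambda_n=o_{\mathbb P}(1)$ for every $\lambda_n\to\infty$. Since the classes may be rescaled, the $o_{\mathbb P}$ and $O_{\mathbb P}$ forms of each implication are equivalent.

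If an $o_{\mathbb P}$ implication failed for countable classes, it would fail for suitable finite subclasses. So we may take the $\Phi_n$ finite. Note also that each implication, once proved, holds along subsequences: put $\Phi_n=\{0\}$ for the remaining $n$.

*From $Q_n$ to $F_n$.* Suppose that $\|Q_n\|_{\Phi_n}=O_{\mathbb P}(1)$, and take $E_n$ from Lemma 3.5. By Lemma 3.4, $\|F_n\|_{\Phi_n1_{E_n}}=O_{\mathbb P}(1)$. This variable equals $\|F_n\|_{\Phi_n}$ with probability at least $1-\varepsilon$. As $\varepsilon$ is arbitrary, $\|F_n\|_{\Phi_n}=O_{\mathbb P}(1)$.

*From $F_n$ to $Q_n$.* Suppose that $\|F_n\|_{\Phi_n}=o_{\mathbb P}(1)$, and fix $0<\varepsilon<1/2$. Since $F^*$ has no atoms, we can choose $L_n\ge0$ and $E_n$ such that

$$F^*(E_n)=1-\varepsilon/n,\qquad\|g_n\|\le L_n\ \text{ on }E_n,\qquad\|g_n\|\ge L_n\ \text{ off }E_n.$$

The event $\mathcal E_n=\{X_1,\dots,X_n\in E_n\}$ has probability at least $1-\varepsilon$. Let $\tau_n$ be the smallest median of $S_n^*$ given $\mathcal E_n$, and put $s_n=L_n+\tau_n$. By (3.15),

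$$\mathbb E\|Q_n\|^2_{\Phi_n1_{E_n}}\le28s_n^2.\tag{3.16}$$

It suffices to prove that $s_n\to0$. Indeed, this gives $\limsup_n\mathbb P(\|Q_n\|_{\Phi_n}>\eta)\le\varepsilon$ for all $\eta>0$.

Assume, on the contrary, that $s_n$ is bounded away from zero along a subsequence, to which we now restrict attention. Dividing $\Phi_n$ by $s_n$ preserves the hypothesis, so we may assume $s_n=1$. By (3.16), Lemma 3.4 applies to $\Phi_n1_{E_n}$. On $\mathcal E_n$, the measure $F_n$ is concentrated on $E_n$. Hence

$$1_{\mathcal E_n}\max_{\varphi\in\Phi_n}\Big|\int_{E_n}\varphi\,dQ_n+\int_{E_n}\varphi z_n\,dF\Big|=o_{\mathbb P}(1).$$

By (3.16), (3.12) and Lemma 3.1, the left-hand side is bounded in $L^2$. It therefore tends to zero in $L^1$. Given $X_1,\dots,X_n$, the second integral has mean zero, so the conditional Jensen inequality yields

$$\mathbb E\big[1_{\mathcal E_n}\|S_n\|\big]\to0.$$

Given $\mathcal E_n$, the $X_i$ are still i.i.d. By (3.14), $S_n^*$ thus tends to zero in conditional probability. This has two consequences.

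First, $\tau_n\to0$, so that $L_n\to1$.

Second, $\|Q_n\|_{\Phi_n1_{E_n}}=o_{\mathbb P}(1)$. For, given that exactly $k$ observations fall into $E_n$, the sum $\sum_{i\le n}(g_n1_{E_n})(X_i)$ is distributed as $S_k$ given $\mathcal E_n$. The first part of the proof now gives $\|F_n\|_{\Phi_n1_{E_n}}=o_{\mathbb P}(1)$. By subtraction,

$$\|F_n\|_{\Phi_n1_{E_n^c}}=o_{\mathbb P}(1).\tag{3.17}$$

However, with probability at least $\varepsilon(1-\varepsilon)$, exactly one $X_i$ lies outside $E_n$. On this event, by (3.5) and (3.6), the left-hand side of (3.17) equals $(1+o_{\mathbb P}(1))\|g_n(X_i)\|$. Since $\|g_n(X_i)\|\ge L_n\to1$, this is a contradiction. □

**Proof of Theorem 1.1.** Assume (b) and put $\bar\varphi=\varphi-\theta_\varphi$. The classes $\{n^{1/2}\bar\varphi\}$ satisfy (3.11), so Lemma 3.4 gives

$$\int\varphi\,d(F_n-F)=\frac1n\sum_{i=1}^n\zeta_\varphi(X_i)+\langle\zeta_\varphi,z_n\rangle_*+o_{\mathbb P}(n^{-1/2}).$$

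To identify the leading terms, put $m(s)=[1-F(s)]^{-1}\int_s^\infty\bar\varphi\,dF$ for $s\in I$. Then $h=\bar\varphi-m$ and $dm=-h\,d\Lambda$. The measure $dM^Y$ has finite variation and compact support in $I$, so Fubini's theorem applies. Using $\int\bar\varphi\,dF=0$ and then integrating by parts, we find

$$\begin{aligned}\langle\zeta_\varphi,z_n\rangle_*=\int\bar\varphi z_n\,dF&=-\frac\alpha n\int\frac mG\,dM^Y\\&=\frac\alpha n\sum_{i=1}^n\Big[-\frac{m(Y_i)}{G(Y_i)}+\int_{Y_i}^{X_i}\frac m{G^2}\,dG\Big]\\&=-\frac\alpha n\sum_{i=1}^n\Big[\frac{m(X_i)}{G(X_i)}+\int_{Y_i}^{X_i}\frac hG\,d\Lambda\Big].\end{aligned}$$

Consequently,

$$\frac1n\sum_{i=1}^n\xi_\varphi(X_i,Y_i)=\frac1n\sum_{i=1}^n\zeta_\varphi(X_i)+\langle\zeta_\varphi,z_n\rangle_*.\tag{3.18}$$

By Lemma 3.1, the two terms on the right are centered, square integrable and uncorrelated. This proves (c), the asymptotic normality, and the inequality $\sigma^2\ge\|\zeta_\varphi\|_*^2$. Clearly, (c) implies (a).

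Now assume (a), and work along the subsequence in question. Apply Theorem 1.2 and Lemma 3.5 to $\Phi_n=\{n^{1/2}(\varphi-c_n)\}$. By (3.12), we obtain sets $E_n$ with $F(E_n)\to1$ and

$$\alpha\int_{E_n}\frac{(\varphi-c_n)^2}G\,dF\le K^2,\qquad\Big|\int_{E_n}(\varphi-c_n)\,dF\Big|\le Kn^{-1/2}.$$

Since $G\le1$, the first bound forces $c_n$ to be bounded. Pass to a further subsequence along which $c_n\to c$ and $1_{E_n}\to1$ $F$-a.e. Fatou's lemma gives $\int(\varphi-c)^2G^{-1}\,dF<\infty$. In particular, $\varphi\in L^1(F)$, and the second bound shows that $c=\theta_\varphi$. This is (B). □

**Proof of Theorem 1.3.** Either assertion implies (B) for every $\varphi\in\Phi$, by Theorem 1.1 or by the converse of the classical CLT. The finite-dimensional distributions of both processes

$$n^{1/2}\int\bar\varphi\,dF_n\qquad\text{and}\qquad n^{1/2}\int\bar\varphi\,dQ_n=n^{-1/2}\sum_{i=1}^n\zeta_\varphi(X_i)$$

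then converge. Weak convergence to a tight limit is therefore equivalent to asymptotic uniform equicontinuity with respect to some totally bounded semimetric $d$ on $\Phi$ (van der Vaart and Wellner (1996), Theorems 1.5.4 and 1.5.7).

For a given $d$, this property says that $\|F_n\|_{\Phi_n}$, respectively $\|Q_n\|_{\Phi_n}$, is $o_{\mathbb P}(1)$ for every sequence $\delta_n\downarrow0$, where

$$\Phi_n=\{n^{1/2}(\bar\varphi_1-\bar\varphi_2):\ \varphi_1,\varphi_2\in\Phi,\ d(\varphi_1,\varphi_2)<\delta_n\}.$$

The equivalence thus follows from Theorem 1.2.

For a Donsker class, we may take $d(\varphi_1,\varphi_2)=\|\zeta_{\varphi_1}-\zeta_{\varphi_2}\|_*$ (ibid., Example 1.5.10). The map $\varphi\mapsto n^{1/2}\langle\zeta_\varphi,z_n\rangle_*$ is $d$-Lipschitz with constant $n^{1/2}\|z_n\|_*=O_{\mathbb P}(1)$. By (3.18), $n^{1/2}$ times the remainder in (1.4) is hence asymptotically uniformly $d$-equicontinuous. It tends to zero in probability for each $\varphi$, and $(\Phi,d)$ is totally bounded. So it tends to zero uniformly. □

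**Proof of Corollary 1.1.** The functions $1_{(-\infty,x]}/G$ form a VC-subgraph class with envelope $1/G$. If $\int dF/G<\infty$, this envelope belongs to $L^2(F^*)$, and the class is $F^*$-Donsker. It remains so after subtracting the bounded multiples $F(x)/G$ of the envelope. Apply Theorem 1.3 with rational $x$, and extend to all $x$ by right-continuity.

If $0<F(x)<1$, then $|1_{(-\infty,x]}-F(x)|$ is bounded away from zero. Condition (B) then requires $\int dF/G<\infty$, and Theorem 1.1 gives the second assertion. □

**Proof of Theorem 1.4.** Put $\varphi_n=(\varphi-c_n)/a_n$. The two sequences in (1.5) are $\int\varphi_n\,dF_n$ and $\int\varphi_n\,dQ_n$. By Theorem 1.2, both are $O_{\mathbb P}(1)$. Since (B) fails, Theorem 1.1 forces $n^{1/2}a_n\to\infty$.

Fix $0<\varepsilon<1/2$ and take $E_n$ from Lemma 3.5 for $\Phi_n=\{\varphi_n\}$. Set

$$w_n=n^{-1/2}\varphi_n1_{E_n},\qquad f_n=\alpha w_n/G.$$

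By Lemma 3.4, outside an event of probability at most $\varepsilon$, the difference of the two sequences equals

$$n^{1/2}\langle f_n,z_n\rangle_*+o_{\mathbb P}(1).$$

By (3.12), $f_n$ is bounded in $L^2(F^*)$, $w_n$ is bounded in $L^2(F)$, and $\int w_n\,dF\to0$. With $d_n=c_n/(n^{1/2}a_n)$, we also have $w_n+d_n\to0$ in $F$-measure. Hence $d_n$ is bounded, and uniform integrability gives $\int(w_n+d_n)\,dF\to0$. It follows that $d_n\to0$.

Thus $f_n\to0$ in $F^*$-measure and, being bounded in $L^2(F^*)$, also weakly in that space. Since $\mathbb E\|z_1\|_*^2<\infty$, dominated convergence yields

$$n\,\mathbb E\langle f_n,z_n\rangle_*^2=\mathbb E\langle f_n,z_1\rangle_*^2\to0.$$

As $\varepsilon$ was arbitrary, the theorem follows. □

**Proof of Corollary 1.2.** If (B) holds, then by Theorem 1.1 and convergence of types, the non-degenerate limits are exactly the normal laws. Moreover, $\zeta_\varphi(X_1)$ has a finite positive variance and $\varphi(X_1)/G(X_1)$ is integrable. All assertions hold in this case.

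Suppose that (B) fails. Sufficiency of (i) and (ii) follows from Theorem 1.4 with $c_n=\theta_\varphi$ and $c_n=0$, respectively. Indeed, sums attracted to a stable law may be centered at their mean if $p>1$, and need no centering if $p<1$. The location of the limit can be adjusted by adding a multiple of $a_n$ to $c_n$.

Conversely, let the first sequence in (1.5) converge in distribution to a non-degenerate law $\mu$. By Theorem 1.4, so does the second. It is a sum of $n$ i.i.d. terms, so $\mu$ is infinitely divisible. If $k_n/n\to\lambda\in(0,\infty)$, the sum of $k_n$ such terms converges in distribution to a variable $Z_\lambda$ with law $\mu^{*\lambda}$.

Put $\tilde\theta_n=\int\varphi\,dQ_n/Q_n(\mathbb R)$. Since $Q_n(\mathbb R)\to1$, we obtain

$$\frac{\tilde\theta_{k_n}-c_n}{a_n}\to\frac{Z_\lambda}\lambda\qquad\text{and}\qquad\frac{\tilde\theta_{k_n}-c_{k_n}}{a_{k_n}}\to Z_1$$

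in distribution. By convergence of types, every $\mu^{*\lambda}$ is of the same type as $\mu$. So $\mu$ is stable, of index $p$, say.

Let $p\ne1$. After adding a multiple of $a_n$ to $c_n$, we may assume that $\mu$ is strictly stable. Convergence of types then gives

$$a_{k_n}/a_n\to\lambda^{1/p-1},\qquad(c_{k_n}-c_n)/a_n\to0.$$

As $k_n$ was arbitrary, $a_n$ varies regularly with index $1/p-1$, and

$$\max_{n\le k\le2n}|c_k-c_n|=o(a_n).$$

We sum this estimate over dyadic blocks. If $p>1$, the terms $a_{2^jn}$ decrease geometrically in $j$, so $c_n$ has a finite limit $c$ and $c_n-c=o(a_n)$. If $p<1$, summation over the indices $\lceil n/2^j\rceil$ gives $c_n=o(a_n)$, and we put $c=0$.

In either case, $c_n$ may be replaced by $c$ in the first sequence of (1.5) and hence, by Theorem 1.4, in the second. Therefore $(\varphi(X_1)-c)/G(X_1)$ is in the domain of attraction of $\mu$. If $p>1$, this variable is integrable, and its mean is zero because $a_n\to0$. By (1.1), this means that $\varphi\in L^1(F)$ and $c=\theta_\varphi$. □

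**Proof of Lemma 1.1.** Here $F$ and $G$ are arbitrary. Write $X=F^{-1}(U)$ and $Y=G^{-1}(V)$, where $F^{-1},G^{-1}$ now denote the quantile functions and $U,V$ are independent and uniform on $(0,1)$. Put

$$X'=U+G(X),\qquad Y'=V+F(Y-).$$

These are strictly increasing functions of $U$ and $V$, respectively. They are thus independent, with continuous distribution functions $F'$ and $G'$. Moreover, $F'(X')=U$, so $X=q(X')$ for $q=F^{-1}\circ F'$.

We have $F(X-)\le U\le F(X)$ and $G(Y-)\le V\le G(Y)$. Hence $Y\le X$ implies $Y'\le X'$, and $Y>X$ implies $Y'\ge X'$. Since $X'\neq Y'$ almost surely, the events $\{Y\le X\}$ and $\{Y'\le X'\}$ coincide almost surely. It follows that $\alpha'=\alpha$ and, almost surely,

$$G'(X')=G(X),\qquad F'(Y')=F(Y-).$$

Generate both samples from independent copies of $(U,V)$ conditioned on this common event. The assertions about (1.2), $F$, $Q_n$ and $\zeta_\varphi$ are then immediate.

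Almost surely, for all $i,j$, we have $Y_j\le X_i$ if and only if $Y_j'\le X_i'$, and $X_i<X_j$ implies $X_i'<X_j'$. Suppose that $d$ of the $X_i$ equal $z$ and that $nC_n(z)=k$. The corresponding $X_i'$ are then consecutive order statistics, with risk sets of sizes $k,k-1,\dots,k-d+1$. Their factors in (1.3) multiply to $1-d/k$. So $F_n$ is the image of $F_n'$.

It remains to compare the influence functions. Put

$$\tilde h(u)=\varphi(F^{-1}(u))-\frac1{1-u}\int_u^1\varphi(F^{-1}(s))\,ds.$$

A change of variables gives

$$\xi'_{\varphi\circ q}(X',Y')=\alpha\Big[\frac{\tilde h(U)}{G(X)}-\int_{F(Y-)}^U\frac{\tilde h(u)}{G(F^{-1}(u))}\,\frac{du}{1-u}\Big].$$

If $z=F^{-1}(u)$ is not an atom of $F$, then $\tilde h(u)=h(z)$. If $z$ is an atom, then $\tilde h(u)=h(z)[1-F(z)]/(1-u)$, whence

$$\int_{F(z-)}^u\frac{\tilde h(s)}{1-s}\,ds=\tilde h(u)-h(z)(1-\Lambda\{z\}).$$

Each atom $z\in[Y,X)$ therefore contributes $h(z)\Lambda\{z\}/G(z)$ to the integral. If $X$ is an atom, the first term in the bracket and the part of the integral over $(F(X-),U)$ combine to $h(X)(1-\Lambda\{X\})/G(X)$. Adding these contributions to that of the continuous part of $F$ gives $\xi_\varphi(X,Y)$. □
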